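\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}

\title{The Exact Threshold for Unsupervised Learning\\ in Bidirectional Associative Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a bidirectional associative memory with layers of sizes $N$ and $\bar N$, trained without a teacher on $M$ noisy examples of each of $K$ couples of random archetypes. Its threshold for learning has so far been estimated by replica symmetric and signal-to-noise arguments. We determine it rigorously, with its constant, in the limit of large datasets and small load $\lambda=K/\sqrt{N\bar N}$; the number of archetypes may be extensive. If $r$ and $\bar r$ are the qualities of the examples on the two layers, the archetypes are retrieved at equilibrium when $\beta>1$ and $\bar r^2(1+Mr^2)>\lambda$, and they are not retrieved when either inequality is reversed. The threshold is the same at all low temperatures, including zero, and for every ratio of the layer sizes. Above it each couple has its own retrieval state and mixtures are excluded. For two low-entropy datasets at zero temperature, the replica symmetric theory overestimates the required number of examples by the factor $\pi/2$. The main step of the proof shows that the product of the susceptibilities of the two layers of a bipartite spin glass is constant in its glassy phase.
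\end{abstract}

\section{Introduction}

The statistical mechanics of associative memories began with the solution of the Hopfield model by Amit, Gutfreund and Sompolinsky \cite{AGS}. Its simplest heteroassociative relative is Kosko's Bidirectional Associative Memory (BAM) \cite{Kosko}, in which two layers recall a couple of patterns by updating each other in turn. The storage properties of the BAM were analysed in \cite{KPS,BCDS}.

A network that sees only corrupted examples must infer the patterns, which are then called archetypes \cite{Fontanari,Concept}. Centonze, Kanter and Barra \cite{CKB} studied this problem for the BAM. They derived phase diagrams under the assumption of replica symmetry (RS), and thresholds for learning from a one-step signal-to-noise criterion. Without a teacher they found $M_c\sim r^{-4}$ for layers of equal size. For unequal layers they found that the critical quality on one layer stays bounded away from zero as $M$ grows.

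The same methods have since been applied to networks with three layers \cite{TAM}, and one step of replica symmetry breaking has been computed in related autoassociative models \cite{Dense,Benedetti}. Exact variational formulas are now known for the free energy of non-convex spin glasses \cite{CIM,BM} and of the Hopfield model \cite{Hop}. These are optimization problems over functions, and they do not by themselves locate a phase boundary. To our knowledge two questions have remained open: \emph{how many examples does the unsupervised BAM need}, and \emph{does an asymmetry between its layers make a teacher necessary?}

We answer both for large datasets and small load, with no assumption on the overlaps. In this regime the absence of a teacher adds to the Hebbian couplings a bipartite Sherrington--Kirkpatrick (SK) noise of variance $\Delta$. We prove that the retrieval region is the rectangle $\beta^{-1}<1$, $\Delta<1$.

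The mechanism is the one behind Toulouse's prediction that the boundary between the spin glass and ferromagnetic phases of the SK model is vertical \cite{Toulouse}: marginal stability fixes the susceptibility of the glass. For the one-species SK model, marginal stability was proved by Lopatto \cite{Lopatto} and, at zero temperature, by H.-B.~Chen \cite{HBChen}. See \cite{WKChen} for the SK model with a ferromagnetic term, and Pei \cite{Pei} for recent work on vertical ferromagnetic boundaries. With two unequal layers the optimality conditions constrain only products of quantities belonging to different layers, so the one-species result cannot be applied to each layer. We replace it by a one-dimensional inequality (Lemma~\ref{l:gap}) which can be multiplied across the layers. A cavity comparison then shows that, among extensively many archetypes, the network selects a single couple. We rely on the free energy formula of Chen, Issa and Mourrat \cite{CIM}, on Panchenko's ultrametricity theorem \cite{Panchenko} and, below the threshold, on a theorem of Miolane \cite{Miolane}.

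Section~\ref{s:model} introduces the model and states the result. Section~\ref{s:big} reduces the network to a bipartite spin glass, which Section~\ref{s:rsb} studies beyond replica symmetry. Section~\ref{s:thr} derives the threshold, and Section~\ref{s:end} collects conclusions and open problems. The longer calculations are in the appendices.

\section{The dataset, the network and the main result}\label{s:model}

\subsection{The dataset}

The archetypes $\xi^\mu\in\{\pm1\}^N$ and $\bar\xi^\mu\in\{\pm1\}^{\bar N}$, $\mu=1,\dots,K$, are independent and uniform. For $a=1,\dots,M$, the example $\eta^{\mu a}$ is obtained by flipping each entry of $\xi^\mu$ with probability $(1-r)/2$. The example $\bar\eta^{\mu a}$ is obtained from $\bar\xi^\mu$ with probability $(1-\bar r)/2$. All flips are independent, and $r,\bar r\in(0,1)$. As in \cite{CKB} we put
\[
L=\sqrt{N\bar N},\qquad \lambda=\frac KL,\qquad \rho_s=\frac{1-r^2}{Mr^2},\qquad R=r^2(1+\rho_s),
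\]
and define $\bar\rho_s,\bar R$ in the same way. The numbers $\rho_s,\bar\rho_s$ measure the entropies of the two datasets. We need two more control parameters:
\begin{equation}\label{e:Delta}
\Delta_L=\frac{\lambda(1-r^2)(1-\bar r^2)}{MR\bar R},\qquad \varrho=\frac1{M\bar r^2}.
\end{equation}
By the \emph{big-data regime} we mean that $\varrho$ is small. This is a condition on one layer only, and the entropy $\rho_s$ of the other layer need not be small.

Throughout, $L\to\infty$, and $K,M,r,\bar r$ may depend on $L$. We assume that, for a fixed $\Lambda<\infty$,
\begin{equation}\label{e:ass}
\sqrt{N/\bar N}\to\gamma\in(0,\infty),\qquad \Delta_L\to\Delta\in(0,\infty),\qquad \lambda\le\Lambda,\qquad\rho_s\le\Lambda .
\end{equation}
We identify $N/L$ with $\gamma$ and $\bar N/L$ with $1/\gamma$, which causes errors $o(1)$. Constants $C$ depend only on $\gamma,\Delta,\Lambda$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cL}$ for some $c>0$ and all large $L$. The letter $Z$ denotes a standard Gaussian variable, and $\xi$ without indices denotes an independent uniform sign, or a vector of such signs.

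\subsection{The network}

The unsupervised Hamiltonian of \cite{CKB} is
\begin{equation}\label{e:H}
H(\sigma,\tau)=-\frac1{ML\sqrt{R\bar R}}\sum_{\mu,a}(\eta^{\mu a}\cdot\sigma)(\bar\eta^{\mu a}\cdot\tau),\qquad \sigma\in\{\pm1\}^N,\quad\tau\in\{\pm1\}^{\bar N}.
\end{equation}
The magnetizations $m_\mu=\xi^\mu\cdot\sigma/N$ and $\bar m_\mu=\bar\xi^\mu\cdot\tau/\bar N$ form vectors $m,\bar m\in\R^K$. For a function $U$ and a set $S$ of configurations, define the pressure in energy units,
\[
\p(U;S)=\frac1{\beta L}\log\sum_{(\sigma,\tau)\in S}e^{\beta U(\sigma,\tau)},\qquad\text{and}\qquad \p(U;S)=\frac1L\max_SU\quad\text{if }\beta=\infty .
\]
We omit $S$ when it is the whole space, and we write $A(S)=\p(-H;S)$ and $A=\p(-H)$. The pressure at finite $\beta$ is within $C/\beta$ of the pressure at $\beta=\infty$. The pressure of a union of $k$ sets exceeds the largest of their pressures by at most $(\beta L)^{-1}\log k$.

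For $0<\eps<\delta^2$, the configurations that retrieve the couple $\mu$ and no other are
\[
S_\mu=\Big\{m_\mu\bar m_\mu\ge\delta,\ \ \sum_{\nu\ne\mu}(m_\nu^2+\bar m_\nu^2)\le\eps\Big\}.
\]
These sets are disjoint. Let $S_0$ be the complement of their union.

\subsection{The retrieval region}

\begin{theorem}\label{t:main}
Assume \eqref{e:ass}. The constants $\delta,\eps_0,c$ below depend only on $\beta,\gamma,\Delta,\Lambda$ and, in the case of $\eps_0$ and $c$, on $\eps$.

(a) Let $1<\beta\le\infty$ and $\Delta<1$. There is $\delta>0$ such that for every $\eps\in(0,\delta^2)$ there are $\eps_0,c>0$ with the following property. If $\lambda\le\eps_0$ and $\varrho\le\eps_0$, then w.o.p.
\[
\min_{1\le\mu\le K}A(S_\mu)\ge A(S_0)+c,\qquad \min_{1\le\mu\le K}A(S_\mu)\ge A-\eps .
\]

(b) Let $0<\beta\le\infty$, and suppose that $\beta<1$ or $\Delta>1$. For every $\eps>0$ there are $\eps_0,c>0$ such that, if $\varrho\le\eps_0$, then w.o.p.
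\[
A\big(\{\max_\mu|m_\mu\bar m_\mu|\ge\eps\}\big)\le A-c .
\]
\end{theorem}

In case (a), all but an exponentially small part of the Gibbs measure retrieves exactly one couple. In case (b), which holds at every load, all but an exponentially small part retrieves none. At $\beta=\infty$ the same statements hold for all ground states.

For small $\lambda$ and $\varrho$, \eqref{e:Delta} forces $r$ and $\bar r$ to be small, and $\Delta\simeq\lambda/[\bar r^2(1+Mr^2)]$. The threshold $\Delta=1$ therefore reads
\begin{equation}\label{e:Mc}
\bar r^2\,(1+M_c\,r^2)\simeq\lambda,\qquad\text{that is,}\qquad M_c\simeq\frac{K}{\sqrt{N\bar N}\;r^2\bar r^2}\quad\text{if also }\rho_s\to0 .
\end{equation}
For instance, the theorem applies to a fixed small load with $r=\bar r$, $r^2\ll\lambda$ and $M$ of order $\lambda r^{-4}$.

Two comparisons with \cite{CKB} follow. First, $r=\bar r$ of order $M^{-1/4}$ suffices for every $\gamma$, so asymmetric networks do not need a teacher. Second, take $\beta\to\infty$ and $\lambda,\rho_s,\bar\rho_s\to0$ at fixed $\Delta$ in the unsupervised RS equations of \cite{CKB}. They become
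\[
m_1=\erf\Big(\frac{\bar m_1}{\sqrt{2\gamma\Delta}}\Big),\qquad \bar m_1=\erf\Big(m_1\sqrt{\frac{\gamma}{2\Delta}}\Big),
\]
and have a nonzero solution only for $\Delta<2/\pi$. The RS theory thus misses retrieval on the whole interval $2/\pi\le\Delta<1$.

\section{Big-data regime}\label{s:big}

Introduce the normalized class means and their overlaps,
\[
\zeta^\mu_i=\frac1{M\sqrt R}\sum_a\eta_i^{\mu a}=\omega\xi_i^\mu+z_i^\mu,\qquad n_\mu=\frac{\zeta^\mu\cdot\sigma}N,\qquad \omega=\frac1{\sqrt{1+\rho_s}},\qquad\omega'=\sqrt{1-\omega^2}.
\]
Given the archetypes, the $z_i^\mu$ are independent and centered, with variance $\omega'^2$. With independent standard Gaussian variables $g_{ik}$, set
\begin{equation}\label{e:G}
G_0=\sqrt{\frac\Delta L}\sum_{i,k}g_{ik}\sigma_i\tau_k,\qquad G=G_0+L\,n\cdot\bar m .
\end{equation}

\begin{proposition}\label{p:univ}
Let $0<\beta\le\infty$ and $d>0$, and let $\varrho$ be small enough. For each nonempty set $S$ determined by the archetypes, w.o.p.
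\[
|A(S)-\p(G;S)|\le C\varrho^{1/6}+d .
\]
The probability bound is uniform in $S$.
\end{proposition}

The proof is in Appendix~\ref{a:univ}. Theorem~\ref{t:main} involves at most $K+2$ sets, so it is enough to prove it with $G$ in place of $-H$. We shall use three standard facts. Write $\xi_i,z_i,\bar\xi_k\in\R^K$ for the vectors attached to one site.

\begin{itemize}
\item[(F1)] Since $MR\ge1$, Hoeffding's lemma shows that the $z_i^\mu$ are $1$-subgaussian. Hence the matrices $(\xi^\mu_i),(\bar\xi^\mu_k),(\zeta^\mu_i)$ have norm $O(\sqrt L)$ w.o.p.\ \cite{Vershynin}. On that event $|m|,|\bar m|,|n|\le C_0$ for all configurations.

\item[(F2)] Let $e\in\R^K$ be a unit vector. Given $\xi_i$, the variable $e\cdot z_i$ is a sum of independent centered terms bounded by $2/\sqrt M\le2\sqrt\varrho$. Its conditional law is therefore within $C\sqrt\varrho$ of that of $\omega'Z$ in the Wasserstein distance $W_1$ \cite{CGS}.

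\item[(F3)] Consider the pressure of $G_0$ plus a fixed function plus either $X\cdot\sigma$ or $L^{-1}(X\cdot\sigma)(\bar X\cdot\tau)$, where $X,\bar X$ have independent, uniformly subgaussian entries. It is $\sqrt{\Delta/L}$-Lipschitz in $g$. It is $C/L$-Lipschitz in each entry of $X$ when $\sum_k|\bar X_k|\le CL$, and likewise for $\bar X$. By Gaussian concentration and the martingale inequality, it deviates from its mean by $d\le1$ with probability at most $Ce^{-cd^2L}$. Its mean is Lipschitz in the law of the entries for $W_1$.
\end{itemize}

\section{Theory of learning beyond replica symmetry}\label{s:rsb}

\subsection{The susceptibilities of the two layers}

In this subsection $1<\beta<\infty$. Put $t_*=1+\Delta\max(\gamma,1/\gamma)$. A \emph{path} is a bounded, nondecreasing, right-continuous function $q:[0,1)\to[0,\infty)$. For $q\le t_*$ let $y(t)=\beta\,|\{v:q(v)\le t\}|$, and consider the Parisi equation and its diffusion:
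\begin{gather*}
\Phi_t+\tfrac12\big(\Phi_{xx}+y(t)\Phi_x^2\big)=0,\qquad \Phi(t_*,x)=\beta^{-1}\log\cosh\beta x,\\
f=\Phi_x,\qquad u=\Phi_{xx},\qquad dX_t=y(t)f(t,X_t)\,dt+dW_t,\quad X_0=0 .
\end{gather*}
The function $f$ is odd in $x$, $|f|\le1$ and $u>0$. All space derivatives of $f$ are bounded, and It\^o's formula applies to them \cite{AC,JT}. Put $\Gamma(t)=\Gamma_q(t)=\E f(t,X_t)^2$ and $\chi=u(0,0)$. It\^o's formula gives
\begin{gather}
\Gamma'(t)=\E\, u(t,X_t)^2,\qquad \Gamma''(t)=\E\,(u_x^2-2yu^3)(t,X_t)\quad\text{a.e.},\label{e:Gamma}\\
\chi=\E\, u(t,X_t)+\int_0^ty\,\Gamma'=\beta\Big(1-\int_0^1\Gamma(q(v))\,dv\Big).\label{e:chi}
\end{gather}
For two paths $q,q'$, the difference of the two functions $f$ solves a linear equation with a source bounded by a constant times $|y-y'|$. The maximum principle and Gronwall's lemma for the diffusions then give
\begin{equation}\label{e:lip}
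\|\Gamma_q-\Gamma_{q'}\|_\infty\le C_\beta\|q-q'\|_{L^1}.
\end{equation}

Define $\psi(q)=t_*-2\Phi(0,0)/\beta$. This value does not change if $t_*$ is increased, so $\psi$ is defined on all paths. Let $\psi^*(p)=\sup_q\{\langle p,q\rangle-\psi(q)\}$, with the scalar product of $L^2[0,1)$. We use the following results of \cite[Theorem 1.1 and Section 2]{CIM}, in whose notation $\psi(q)=2\beta^{-2}\psi_\circ(\beta^2q/2)$.

\medskip\noindent\textbf{Theorem} (Chen, Issa, Mourrat). \emph{The functional $\psi$ is convex, with gradient $D(q)=\Gamma_q\circ q$. Add to $G_0$ independent centered Gaussian external fields, of variance $s$ on the first layer and $\bar s$ on the second. Then the mean pressure converges to}
\begin{gather}
A^0(s,\bar s)=\frac{(\gamma+\gamma^{-1})\log2}\beta+\frac\beta2\Big(\Delta+\gamma s+\frac{\bar s}\gamma-\sup_{p,\bar p}\mathcal J(p,\bar p)\Big),\label{e:CIM}\\
\mathcal J(p,\bar p)=\Delta\langle p,\bar p\rangle+\gamma\big(\langle p,s\rangle-\psi^*(p)\big)+\gamma^{-1}\big(\langle\bar p,\bar s\rangle-\psi^*(\bar p)\big),\nonumber
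\end{gather}
\emph{where the supremum is over pairs of paths.}

\medskip
The gradient formula is stated in \cite{CIM} for step paths, and extends to all paths by \eqref{e:lip}. We need two properties of the Parisi equation, proved in Appendices~\ref{a:shape} and~\ref{a:gap}. Part (i) of the first is inequality (S2) of \cite{Lopatto}.

\begin{lemma}\label{l:shape}
The following hold for every $\beta>1$ and every path $q\le t_*$.

(i) If $0\le\theta\le y(t)$, then $u(t,x)+\theta f(t,x)^2$ is nonincreasing in $x\ge0$.

(ii) At $t=0$ the same is true for $\theta_0=(1+4\sqrt{t_*}+2t_*)^{-1}$. Also $f(0,x)\ge\E\tanh(x+\sqrt{t_*}Z)$ for $x\ge0$.

(iii) $\chi\ge\E[Z\tanh Z]/\sqrt{t_*}$. For every $C_1$ there are $t_1,C_2>0$, independent of $\beta$ and $q$, such that $\chi\le C_1$ implies $y,u,|u_x|\le C_2$ on $[0,t_1]\times\R$.
\end{lemma}

Define a function on $[2/\pi,\pi/2]$ by
\[
\varphi(P)=\max\Big\{2-\frac1P,\ 1-\frac1{3P}\Big\}\quad(P\le1),\qquad \varphi(P)=\frac1{\varphi(1/P)}\quad(P\ge1).
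\]
It is positive, continuous and strictly increasing. Hence $P\bar P>1$ implies $\varphi(P)\varphi(\bar P)>1$.

\begin{lemma}\label{l:gap}
Let $\ell>0$ and $y\ge0$. Let $f$ be smooth, odd and bounded, with bounded derivative $f'>0$, and suppose that $f'+yf^2$ is nonincreasing on $[0,\infty)$. Let $X$ have density proportional to $\exp\big(-x^2/(2\ell)+y\int_0^xf\big)$, and put
\[
P=\frac{\ell\,\E f(X)^2}{(\E Xf(X))^2},\qquad Q=\frac{\ell\,\E f'(X)^2}{\E f(X)^2}.
\]
Then $P\le\pi/2$. If $P\ge2/\pi$, then $Q\ge\varphi(P)$.
\end{lemma}

\begin{proposition}\label{p:chi}
Let $\beta_0>1$ and $0<\kappa<\min(\beta_0^2,1/\Delta)$. There is $s_0>0$ such that, for all $\beta\in[\beta_0,\infty)$ and $s,\bar s\in(0,s_0]$, the concave function $A^0$ has a supergradient $\frac12(\gamma\chi,\bar\chi/\gamma)$ at $(s,\bar s)$ with
\begin{equation}\label{e:marg}
C^{-1}\le\chi,\bar\chi\le C,\qquad \kappa\le\chi\bar\chi\le1/\Delta .
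\end{equation}
\end{proposition}

In particular, in the glassy phase $\beta^2\Delta>1$ the product $\Delta\chi\bar\chi$ tends to $1$ as the fields vanish.

\begin{proof}
\emph{Step 1: self-consistency.} Let $s,\bar s\in(0,1]$. Since $\psi(q)\le\int q$, we have $\psi^*(p)=\infty$ unless $p\le1$. Such paths form a compact subset of $L^2$, on which $\mathcal J$ is upper semicontinuous. Among the maximizers of $\mathcal J$, choose $(p,\bar p)$ with the largest value of $\int_0^1v\,(p+\bar p)(v)\,dv$. We claim that
\begin{equation}\label{e:fix}
p=D(q),\quad\bar p=D(\bar q),\qquad\text{where}\quad q=s+\Delta\bar p/\gamma,\quad \bar q=\bar s+\gamma\Delta p .
\end{equation}
The part of $\mathcal J$ that depends on $p$ is $\gamma(\langle p,q\rangle-\psi^*(p))$. It is at most $\gamma\psi(q)$, and by convexity this value is attained at $D(q)$. Hence $(D(q),\bar p)$ is also a maximizer, and $p$ is a subgradient of $\psi$ at $q$. Differentiating in the direction $\mathbf 1_{[v,1)}$ gives $\int_v^1p\le\int_v^1D(q)$ for all $v$. Integrating over $v$ and using the choice of $(p,\bar p)$, we get $p=D(q)$. The other layer is treated in the same way.

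From now on $\Gamma,\chi$ refer to $q$, and $\bar\Gamma,\bar\chi$ to $\bar q$. Formula \eqref{e:CIM} is an infimum of affine functions of $(s,\bar s)$. By \eqref{e:chi} and \eqref{e:fix}, the vector $\frac12(\gamma\chi,\bar\chi/\gamma)$ is a supergradient.

\emph{Step 2: stability.} Suppose that both paths jump at $v_0\in[0,1)$, with the convention $q(0-)=\bar q(0-)=0$. Put $q_+=q(v_0)$ and $\bar q_+=\bar q(v_0)$. We prove the de Almeida--Thouless type condition
\begin{equation}\label{e:AT}
\Delta^2\,\Gamma'(q_+)\,\bar\Gamma'(\bar q_+)\le1 .
\end{equation}
Take $t$ slightly below $q_+$ and $\bar t$ slightly below $\bar q_+$. Define paths $q',\bar q'$ by setting $q,\bar q$ equal to $t,\bar t$ on $[v_0,v_0+h)$, and let $p'=D(q')$, $\bar p'=D(\bar q')$. Since $\psi^*(p')=\langle p',q'\rangle-\psi(q')$, the inequality $\mathcal J(p',\bar p')\le\mathcal J(p,\bar p)$ reads
\[
\Delta\langle p'-p,\bar p'-\bar p\rangle\le\gamma\big[\psi(q)-\psi(q')-\langle p',q-q'\rangle\big]+\gamma^{-1}\big[\psi(\bar q)-\psi(\bar q')-\langle\bar p',\bar q-\bar q'\rangle\big].
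\]
Divide by $h$ and let $h\to0$. By \eqref{e:lip},
\[
\Delta\big(\Gamma(q_+)-\Gamma(t)\big)\big(\bar\Gamma(\bar q_+)-\bar\Gamma(\bar t)\big)\le\gamma\int_t^{q_+}\!\big(\Gamma-\Gamma(t)\big)+\gamma^{-1}\int_{\bar t}^{\bar q_+}\!\big(\bar\Gamma-\bar\Gamma(\bar t)\big).
\]
Expanding at $(q_+,\bar q_+)$ gives $2\Delta\Gamma'\bar\Gamma'a\bar a\le\gamma\Gamma'a^2+\gamma^{-1}\bar\Gamma'\bar a^2$ for all $a,\bar a>0$, which is \eqref{e:AT}.

Since $s,\bar s>0$, we may take $v_0=0$. As $y=0$ on $[0,q(0))$, formulas \eqref{e:Gamma} and \eqref{e:chi} give $\Gamma'(q(0))\ge\chi^2$. So $\Delta\chi\bar\chi\le1$. Together with Lemma~\ref{l:shape}(iii), this proves all of \eqref{e:marg} except $\chi\bar\chi\ge\kappa$. The same lemma and \eqref{e:Gamma} now give, uniformly in $\beta$ and on both layers,
\begin{equation}\label{e:small}
|\Gamma(t)-\chi^2t|\le Ct^2\qquad(0\le t\le t_1).
\end{equation}

\emph{Step 3: a small product forces a gap.} Suppose that $\chi\bar\chi<\kappa$ along a sequence with $s,\bar s\to0$ and $\beta\ge\beta_0$. By \eqref{e:fix}, at every $v$,
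\begin{equation}\label{e:fix2}
q=s+\Delta\bar\Gamma(\bar q)/\gamma,\qquad\bar q=\bar s+\gamma\Delta\Gamma(q).
\end{equation}
Fix a small constant $t_2>0$. If $q(v)\le t_2$, then \eqref{e:small} gives
\[
q(v)\le C(s+\bar s)+(\Delta^2\kappa^2+Ct_2)\,q(v).
\]
Since $\Delta\kappa<1$, both $q(v)$ and $\bar q(v)$ are then $O(s+\bar s)$. If this is the case for all $v$, then \eqref{e:chi} gives $\chi\bar\chi\ge\beta_0^2(1-o(1))$, a contradiction.

Otherwise both paths jump at some $v_0\in[0,1)$, from values $q_-,\bar q_-=o(1)$ to values $q_+,\bar q_+$ bounded away from zero. On $[q_-,q_+)$ the function $y$ equals $y_0=\beta v_0$. This number is bounded along the sequence, because $\chi\ge y_0(\Gamma(q_+)-\Gamma(q_-))$ by \eqref{e:chi}.

\emph{Step 4: the gap is unstable.} By Lemma~\ref{l:shape}(i), Lemma~\ref{l:gap} applies with $f=f(q_+,\cdot)$, $y=y_0$ and $\ell=q_+-q_-$. By the Cole--Hopf transformation, its variable $X$ has the law of $X_{q_+}$ given $X_{q_-}=0$, and $\E Xf(X)=\ell\,u(q_-,0)$. By \eqref{e:chi} and Lemma~\ref{l:shape}(iii), $u(q_-,0)=\chi+o(1)$.

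The variable $V=X_{q_-}$ is symmetric and tends to zero in probability. The ratio of the densities of $X_{q_+}$ and $X$ at the point $x$ is
\[
\E\Big[\cosh(xV/\ell)\,e^{-V^2/(2\ell)-y_0(\Phi(q_-,V)-\Phi(q_-,0))}\Big]\ge\E\, e^{-V^2/(2\ell)-y_0|V|}=1-o(1).
\]
So the two laws are close in total variation, and
\[
\E f(X)^2=\Gamma(q_+)+o(1),\qquad \E f'(X)^2\le(1+o(1))\,\Gamma'(q_+).
\]
The same holds on the second layer. By \eqref{e:fix2}, $\ell\bar\ell=(1+o(1))\Delta^2\Gamma(q_+)\bar\Gamma(\bar q_+)$. Therefore, using \eqref{e:AT},
\[
P\bar P=\frac{1+o(1)}{(\Delta\chi\bar\chi)^2}\ge\frac{1+o(1)}{(\Delta\kappa)^2},\qquad Q\bar Q\le1+o(1).
\]
The product $P\bar P$ stays above a constant larger than $1$. Since $P,\bar P\le\pi/2$, both exceed $2/\pi$. Lemma~\ref{l:gap} then gives $\liminf Q\bar Q\ge\liminf\varphi(P)\varphi(\bar P)>1$, a contradiction.
\end{proof}

\subsection{Instability of the glass toward one couple}

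In the rest of this section $1<\beta\le\infty$ and $\Delta<1$. For $\beta=\infty$, the function $A^0(s,\bar s)$ is the uniform limit of \eqref{e:CIM}. We write $A^0=A^0(0,0)$. For real random variables $X,\bar X$, define the pressure of a network with one couple,
\[
\mathcal A(X,\bar X)=\E\,\p\Big(G_0+\frac1L\sum_iX_i\sigma_i\sum_k\bar X_k\tau_k\Big),
\]
where the $X_i$ and $\bar X_k$ are independent copies of $X$ and $\bar X$.

\begin{proposition}\label{p:gain}
There is $\delta_0>0$ such that $\liminf_L\mathcal A(Z,Z)\ge A^0+3\delta_0$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:chi} with some $\kappa>1$. Its conclusion extends to $\beta=\infty$, since limits of supergradients are supergradients. By concavity and \eqref{e:marg}, the limit
\[
\Omega(s,\bar s)=\lim_{\epsilon\downarrow0}\epsilon^{-1}\big(A^0(\epsilon s,\epsilon\bar s)-A^0\big)
\]
exists and is finite for $s,\bar s>0$. It is homogeneous of degree one and has at each point a supergradient satisfying \eqref{e:marg}. Hence $\Omega$ is the minimum of $\frac12(\gamma\chi s+\bar\chi\bar s/\gamma)$ over a compact set of pairs $(\chi,\bar\chi)$ with $\chi\bar\chi\ge\kappa$.

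Let $(\chi_*,\bar\chi_*)$ minimize the product on that set, and put $h=(\gamma\chi_*)^{-1/2}$ and $\bar h=(\gamma/\bar\chi_*)^{1/2}$. Then
\begin{equation}\label{e:Omega}
\Omega(a^2h^2,\bar a^2\bar h^2)\le\tfrac12(a^2+\bar a^2),\qquad\Omega(h^2,\bar h^2)=1 .
\end{equation}
The equality holds because $\chi/\chi_*+\bar\chi/\bar\chi_*\ge2$ on the set.

Fix $d\in(0,1)$ with $(1-d)^2\sqrt\kappa>1+2d$. For small $\epsilon>0$, let
\[
x=\frac h{\epsilon L}\sum_iZ_i\sigma_i,\qquad\bar x=\frac{\bar h}{\epsilon L}\sum_k\bar Z_k\tau_k,\qquad U_{a,\bar a}=G_0+\epsilon^2L(ax+\bar a\bar x),
\]
with independent standard Gaussian $Z_i,\bar Z_k$. As $L\to\infty$, $\p(U_{a,\bar a})$ converges in probability to $A^0+\epsilon^2\Omega(a^2h^2,\bar a^2\bar h^2)+o(\epsilon^2)$.

On the set $\{\pm(x-1)>d\}$ we have $x\le ax-a(a-1)$ for $a=1\pm d$. By \eqref{e:Omega}, the pressure of $U_{1,1}$ on this set is asymptotically at most $A^0+\epsilon^2(1-d^2/2)+o(\epsilon^2)$. The same holds for $\bar x$. For small $\epsilon$, the pressure of $U_{1,1}$ is therefore carried by the set $\{|x-1|\le d,\ |\bar x-1|\le d\}$.

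On this set $U_{1,1}\le G_0+2(1+d)\epsilon^2L$, while the interaction with the couple equals
\[
\epsilon^2L\,x\bar x\sqrt{\chi_*\bar\chi_*}\ \ge\ \epsilon^2L(1-d)^2\sqrt\kappa .
\]
With probability tending to one, the pressure in $\mathcal A(Z,Z)$ is thus at least
\[
A^0+\epsilon^2\big[(1-d)^2\sqrt\kappa-1-2d\big]+o(\epsilon^2).
\]
That pressure is always nonnegative, because the Hamiltonian is odd in $\sigma$. Fixing a small $\epsilon$ and taking expectations finishes the proof.
\end{proof}

\subsection{Pure states and mixtures}

A Gaussian pattern behaves like a mixture of many archetypes. We now show that a single archetype has a larger pressure than any mixture.

Let $\mathcal C$ be the set of even, convex, $1$-Lipschitz functions $\Psi$ with $\Psi(0)=0$ such that, on $(0,\infty)$,
\[
\Psi'(x)\ge\E\tanh(x+\sqrt{t_*}Z)\qquad\text{and}\qquad\Psi'(x)+\theta_0\int_0^x\Psi'^2\ \text{ is concave}.
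\]
It is compact for locally uniform convergence and does not depend on $\beta$. By Lemma~\ref{l:shape}(ii) it contains every function $\Phi(0,\cdot)-\Phi(0,0)$. For a nonempty $B\subset\{\pm1\}^{\bar N}$ and independent copies $X_i$ of $X$, let
\[
F(X;B)=\E\,\p\Big(G_0+\sum_iX_i\sigma_i\,;\ \{\pm1\}^N\times B\Big).
\]

\begin{lemma}\label{l:cav}
Uniformly over $B$ and over variables $X,X'$ whose second moments are bounded by a given constant,
\[
F(X';B)-F(X;B)\ge\gamma\inf_{\Psi\in\mathcal C}\E\big[\Psi(X')-\Psi(X)\big]-o(1).
\]
The same holds with the layers exchanged and $\gamma$ replaced by $1/\gamma$.
\end{lemma}

The proof is in Appendix~\ref{a:cav}. Put $Y=\omega\xi+\omega'Z$, and recall that $\omega\ge(1+\Lambda)^{-1/2}$. Call a unit vector $e\in\R^K$ \emph{$\eps'$-mixed} if $\max_\mu e_\mu^2\le1-\eps'$.

\begin{lemma}\label{l:jensen}
Let $\Psi\in\mathcal C$ and $v\in\R$.

(i) If $\E X^2=1$ and $X$ is independent of $Z$, then $\E\Psi(v(\omega X+\omega'Z))\le\E\Psi(vY)$ and $\E\Psi(vX)\le\Psi(v)$.

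Suppose moreover that $|v|$ lies in a fixed compact subset of $(0,\infty)$. Then, with positive constants uniform in $\Psi,v,\omega,K$:

(ii) $\E\Psi(v\,e\cdot\xi)\le\Psi(v)-c(\eps')$ for every $\eps'$-mixed $e$;

(iii) $\E\Psi(v\omega'Z)\le\E\Psi(vY)-c$.
\end{lemma}

\begin{proof}
Since $\int_0^x\Psi'^2$ is convex, $\Psi'$ is concave and positive on $(0,\infty)$. So $\Psi'(x)/x$ is nonincreasing. If it were constant on an interval, then $\Psi'(x)=bx$ near $0$ for some $b>0$. This is impossible, since $bx+\theta_0b^2x^3/3$ is not concave. Hence $t\mapsto\Psi(\sqrt t)$ is strictly concave.

Let $\tilde\Psi(x)=\E\Psi(x+v\omega'Z)$. The measure $\tilde\Psi''$ is a convolution of symmetric unimodal measures, so it is symmetric and unimodal. Thus $\tilde\Psi(\sqrt t)$ is concave too, and Jensen's inequality gives (i).

For (ii), the variables $e\cdot\xi$ are uniformly subgaussian, and $\Var((e\cdot\xi)^2)=2(1-\sum_\mu e_\mu^4)\ge2\eps'$. Jensen's inequality is therefore strict on the closure of this family of laws, and compactness gives the constant. For (iii), note that $\tilde\Psi(v\omega)>\tilde\Psi(0)$ and use compactness again.
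\end{proof}

\begin{proposition}\label{p:one}
Let $A^\star=\mathcal A(Y,\xi)$. Then $A^\star\ge A^0+2\delta_0$ for large $L$. Moreover, for each $\eps'>0$ there is $c(\eps')>0$ such that, uniformly over unit vectors $e$,
\[
\mathcal A(Y,e\cdot\xi)\le A^\star-c(\eps')\,\mathbf 1\{e\text{ is $\eps'$-mixed}\}+o(1).
\]
\end{proposition}

\begin{proof}
Let $X,\bar X$ be subgaussian with unit variance, and condition on the vector $(X_i)$. W.o.p.\ the overlap $N^{-1}\sum_iX_i\sigma_i$ lies in $[-2,2]$ for all $\sigma$. Cut this interval into pieces of length $L^{-1/4}$, and let $B_x$ be the set of $\sigma$ whose overlap lies in the piece centered at $x$. On $B_x$ the second layer feels the independent fields $\gamma x\bar X_k$, up to an error $o(1)$ in the pressure. By (F3),
\[
\mathcal A(X,\bar X)=\E\max_x\bar F(\gamma x\bar X;B_x)+o(1),
\]
where $\bar F$ is $F$ with the layers exchanged.

By Lemmas~\ref{l:cav} and~\ref{l:jensen}(i), replacing $\bar X$ by $\xi$ lowers no term by more than $o(1)$. The same argument on the other layer lets us replace $Z$ by $Y$. Hence $\mathcal A(Z,Z)\le A^\star+o(1)$, and Proposition~\ref{p:gain} gives the first claim. We also get $\mathcal A(Y,e\cdot\xi)\le A^\star+o(1)$.

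Let $e$ be $\eps'$-mixed. The terms with $|x|\le\delta_0$ are at most $A^0+\delta_0+o(1)\le A^\star-\delta_0+o(1)$. By Lemma~\ref{l:jensen}(ii), each of the other terms increases by at least a positive constant when $e\cdot\xi$ is replaced by $\xi$.
\end{proof}

\section{The threshold for learning}\label{s:thr}

\subsection{Above the threshold: proof of Theorem~\ref{t:main}(a)}

We choose the small parameters in the order $\eps,\eps',d,\eps_0$. Write $\mathrm{err}$ for any quantity bounded by $C(d+\sqrt\varrho)+o(1)$.

\emph{Upper bounds.} Take a $d$-net of the ball of radius $C_0$ in $\R^K$, consisting of at most $(C/d)^K$ nonzero points. By (F1), the cells
\[
S=\{|m-w|\le d,\ |\bar m-\bar w|\le d\},
\]
with $w,\bar w$ in the net, cover all configurations w.o.p. If $\lambda$ is small compared with $d^2/\log(C/d)$, then (F3) can be applied to all cells at once. Taking a union of cells then costs at most $d$ in pressure.

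Fix a nonempty cell and let $\bar e=\bar w/|\bar w|$. For $e=w/|w|$ or $e=0$, put $X_i=\omega\,e\cdot\xi_i+\bar e\cdot z_i$. On the cell,
\begin{equation}\label{e:cell}
n\cdot\bar m=\frac{|\bar w|}N\sum_iX_i\sigma_i+\omega\big(w\cdot\bar w-|\bar w|\,e\cdot w\big)+O(d).
\end{equation}
Drop the constraint on $\sigma$ and keep the constraint $\tau\in B=\{|\bar m-\bar w|\le d\}$. The variables $X_i$ are i.i.d.\ and independent of $B$. With $v=|\bar w|/\gamma$, (F3) gives
\[
\p(G;S)\le F(vX;B)+\omega\big(w\cdot\bar w-|\bar w|\,e\cdot w\big)+\mathrm{err}.
\]
By (F2), Lemma~\ref{l:cav} and Lemma~\ref{l:jensen}(i), we have $F(vX;B)\le F(vY;B)+\mathrm{err}$ when $e=w/|w|$. When $e=0$ and $|\bar w|\ge\delta_0/C_0$, Lemma~\ref{l:jensen}(iii) gives $F(vX;B)\le F(vY;B)-c_1+\mathrm{err}$. The constant $c_1>0$ does not depend on $\eps$.

For $\tau\in B$ we have $v=L^{-1}\sum_k(\bar e\cdot\bar\xi_k)\tau_k+O(d)$. Substitute this for $v$, drop the constraint $\tau\in B$, and apply (F3) to the variables $\bar\xi_k$. We obtain
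\[
F(vY;B)\le\mathcal A(Y,\bar e\cdot\xi)+\mathrm{err}.
\]
Proposition~\ref{p:one} now shows that, w.o.p.\ and for all cells,
\begin{align}
\p(G;S)&\le A^\star-\omega\big(|w||\bar w|-w\cdot\bar w\big)-c(\eps')\mathbf 1\{\bar e\text{ is $\eps'$-mixed}\}+\mathrm{err},\label{e:B1}\\
\p(G;S)&\le A^\star-c_1+\omega\,w\cdot\bar w+\mathrm{err}\qquad\text{if }|\bar w|\ge\delta_0/C_0,\label{e:B2}\\
\p(G;S)&\le A^\star-\delta_0+\mathrm{err}\qquad\text{if }|\bar w|<\delta_0/C_0.\label{e:B3}
\end{align}
The last bound follows from $|n\cdot\bar m|\le C_0|\bar m|$ and $A^\star\ge A^0+2\delta_0$.

Call a cell \emph{good} if $w\cdot\bar w\ge c_1/2$, if $|w||\bar w|-w\cdot\bar w\le\eps'$, and if $\bar e$ is not $\eps'$-mixed. In a good cell $\big|w/|w|-\bar e\big|^2\le4\eps'/c_1$, so $w$ and $\bar w$ lie within $O(\sqrt{\eps'})$ of the same coordinate axis. Put $\delta=c_1/4$. For small $\eps'$ and $d$, every good cell is contained in some $S_\mu$ with $\mu\ge1$. So $S_0$ is covered by the other cells, and \eqref{e:B1}--\eqref{e:B3} give
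\begin{equation}\label{e:up}
\p(G;S_0)\le A^\star-c_2+\mathrm{err},\qquad\p(G)\le A^\star+\mathrm{err},
\end{equation}
where $c_2>0$ depends on $\eps'$ but not on $d$.

\emph{Lower bound.} Fix $\mu$ and let $G^\mu=G_0+Ln_\mu\bar m_\mu$. By (F2) and (F3), $\p(G^\mu)\ge A^\star-\mathrm{err}$ w.o.p. Let
\[
T_\mu=\Big\{\sum_{\nu\ne\mu}(m_\nu^2+\bar m_\nu^2)\le d^2\Big\}.
\]
Since $\E\, e^{Nm_\nu^2/4}\le\sqrt2$, a fixed configuration lies outside $T_\mu$ with probability at most $2^Ke^{-d^2\min(N,\bar N)/4}$. This is exponentially small for small $\lambda$. The Gibbs measure of $G^\mu$, taken uniform on the ground states if $\beta=\infty$, is independent of the other archetypes. By Markov's inequality it gives mass at least $1/2$ to $T_\mu$ w.o.p.

On $T_\mu$ we have $|G-G^\mu|\le C_0dL$. Hence $\p(G;T_\mu)\ge A^\star-\mathrm{err}$ w.o.p., for all $\mu$ at once. For $d^2<\delta$ we have $T_\mu\subset S_\mu\cup S_0$. Once $d$ and $\eps_0$ are small compared with $c_2$, \eqref{e:up} forces $\p(G;S_\mu)\ge A^\star-\mathrm{err}$. Together with \eqref{e:up} and Proposition~\ref{p:univ}, this proves part (a). \qed

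\subsection{Below the threshold: proof of Theorem~\ref{t:main}(b)}

Choose $a_0>0$ so that $(1+a_0)^2<\Delta$ if $\Delta>1$, and $\beta(1+a_0)<1$ otherwise. Fix $\mu$, condition on all the other classes, and put $G'=G-Ln_\mu\bar m_\mu$. We claim that, for $a\in\{0,\pm a_0\}$,
\begin{equation}\label{e:flat}
\big|\E\,\p(G+aLm_\mu\bar m_\mu)-\E\,\p(G')\big|\le C\sqrt\varrho+o(1),
\end{equation}
uniformly in the conditioning. By (F2) we may replace the entries of $\zeta^\mu+a\xi^\mu$ by copies of $X=(\omega+a)\xi+\omega'Z$. This variable has variance $k\le(1+a_0)^2$ and satisfies $\E e^{tX}\le e^{kt^2/2}$. It remains to show that adding $I=L^{-1}(\sum_iX_i\sigma_i)(\bar\xi^\mu\cdot\tau)$ to $G'$ changes the mean pressure by $o(1)$.

\emph{The case $\beta(1+a_0)<1$.} For each configuration, $\E I=0$ and $\E e^{\beta I}\le(1-\beta^2k)^{-1/2}$. By Jensen's inequality the change lies between $0$ and $O(1/L)$.

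\emph{The case $(1+a_0)^2<\Delta$.} Adding $I$ amounts to replacing $g_{ik}$ by $g_{ik}+X_i\bar\xi^\mu_k/\sqrt{\Delta L}$. Let $\mathcal D$ be the relative entropy of the law of this matrix with respect to the law of $g$. Passing to subsequences, we may assume that $\omega$ converges, and by (F3) we may replace it by its limit. Put $\Theta_X(t)=\E\big[\E[X\,|\,\sqrt tX+Z']^2\big]$, where $Z'$ is an independent standard Gaussian variable. Miolane's formula \cite[Theorem 1]{Miolane} expresses $\lim\mathcal D/L$ as the supremum of a potential over the nonnegative solutions of
\begin{equation}\label{e:Mio}
q=\Theta_X\big(\bar q/(\gamma\Delta)\big),\qquad\bar q=\Theta_\xi(\gamma q/\Delta),
\end{equation}
and this potential vanishes at $(0,0)$.

We have $\Theta_\xi(t)=\E\tanh(t+\sqrt tZ)\le t$. For $X_1=\sqrt b\,\xi+\sqrt{b'}Z$ with $b+b'=1$, conditioning on $\xi$ gives
\[
1-\Theta_{X_1}(t)=\frac{b'}{1+b't}+\frac{b}{(1+b't)^2}\Big(1-\Theta_\xi\Big(\frac{bt}{1+b't}\Big)\Big)\ge1-(b'^2+2bb'+b^2)\,t=1-t .
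\]
By scaling, $\Theta_X(t)\le k^2t$. So \eqref{e:Mio} implies $q\le(k/\Delta)^2q$, and its only solution is $(0,0)$. Thus $\mathcal D=o(L)$. The pressure is $\sqrt{\Delta/L}$-Lipschitz in the matrix. By Gaussian concentration and the entropy inequality, its mean changes by at most $\sqrt{2\Delta\mathcal D/L}=o(1)$. This proves \eqref{e:flat}.

By \eqref{e:flat} and (F3), for any $d>0$, w.o.p.\ and for all $\mu$,
\[
\p\big(G;\{\pm m_\mu\bar m_\mu\ge\eps\}\big)\le\p(G\pm a_0Lm_\mu\bar m_\mu)-a_0\eps\le\p(G)-a_0\eps+C\sqrt\varrho+d .
\]
Take the union of these $2K$ sets, choose $d$ and $\eps_0$ small, and apply Proposition~\ref{p:univ}. \qed

\subsection{Ground-state analysis}

Kosko's reverberation updates the two layers in turn. Each neuron takes the sign of its local field, and keeps its state if the field vanishes.

\begin{corollary}
In the setting of Theorem~\ref{t:main}(a) with $\beta=\infty$, the following holds w.o.p.\ for every $\mu$. Started at any configuration of $S_\mu$ with $H<\min_{S_0}H$, the reverberation stays in $S_\mu$ and reaches a fixed point. Moreover, $S_\mu$ contains a fixed point with $H\le\min_{S_0}H-cL$.
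\end{corollary}

\begin{proof}
Every change of state lowers $H$, so the trajectory stops and never enters $S_0$. Each update leaves one layer unchanged. Since $\eps<\delta^2$, either layer determines which of the sets $S_1,\dots,S_K$ contains the configuration. So the trajectory stays in $S_\mu$. For the last claim, start from a minimizer of $H$ on $S_\mu$.
\end{proof}

\section{Conclusions and outlooks}\label{s:end}

For the unsupervised BAM with a large dataset and a small load, we have proved the following.
\begin{itemize}
\item The equilibrium retrieval region is $\beta>1$, $\Delta<1$, up to its boundary. Its edge $\Delta=1$ does not bend at low temperature, whereas the RS edge for low-entropy datasets ends at $\Delta=2/\pi$.
\item The threshold \eqref{e:Mc} depends on the architecture only through the number $N\bar N$ of synapses.
\item The qualities enter through $\bar r^2(1+Mr^2)$. This quantifies how a good dataset on one layer compensates for a poor one on the other, an effect described in \cite{CKB}.
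\item Above the threshold every couple has its own retrieval state, protected by an extensive barrier. Mixtures have exponentially small weight.
\end{itemize}

Several questions remain. Part (a) requires a small load, and we give no numerical value for $\eps_0$; at larger loads the interference between archetypes is expected to raise the threshold. Part (b) concerns equilibrium and does not exclude metastable retrieval. We have not determined which cues are attracted to the retrieval states. Finally, when $Mr^2$ and $M\bar r^2$ are both bounded the reduction to Gaussian noise is not available, and retrieval of single examples competes with learning.

\appendix

\section{Reduction to Gaussian noise by interpolation}\label{a:univ}

We prove Proposition~\ref{p:univ} by the method of Carmona and Hu \cite{CH}. See \cite{Zhao} for the related convergence of the Hopfield model to the SK model.

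Index the $J=KM$ examples by $j=(\mu,a)$. Put $\epsilon=1/(M\sqrt{R\bar R})$ and $\tilde\eta^j=\bar\eta^{\mu a}-\bar r\bar\xi^\mu$. Then
\[
-H=\frac{L\,n\cdot\bar m}{\sqrt{1+\bar\rho_s}}+U,\qquad U=\sum_{j,k}\tilde\eta^j_k\,c_{jk},\qquad c_{jk}=\frac\epsilon L(\eta^j\cdot\sigma)\tau_k .
\]
Since $\bar\rho_s\le\varrho$, removing the square root costs at most $C\varrho$ by (F1). From $MR\ge1$, $M\bar R\ge1/\varrho$ and \eqref{e:Delta} we get
\[
\epsilon^2\le\varrho,\qquad L/J\le C\varrho,\qquad r^2\le C\lambda\varrho,\qquad1-\bar r^2\ge1/C .
\]
Condition on the archetypes and on the examples $\eta^j$. The variables $\tilde\eta_k^j$ are independent, centered and bounded by $2$. The covariance of $U$ is
\[
\frac{\Delta_L}L\,(\tau\cdot\tau')\;\sigma^{\mathsf T}\Sigma\,\sigma',\qquad\Sigma=\frac1{(1-r^2)J}\sum_j\eta^j(\eta^j)^{\mathsf T}.
\]
Split the $N\times J$ matrix of the $\eta^j$ into its mean given the archetypes and a centered part. W.o.p.\ the mean has norm at most $Cr\sqrt{ML}\le C\sqrt{\varrho J}$. The singular values of the centered part are within $C\sqrt N$ of $\sqrt{(1-r^2)J}$ \cite[Theorem 4.6.1]{Vershynin}. Hence, w.o.p.,
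\[
\|\Sigma-\mathrm{Id}\|\le C\sqrt\varrho,\qquad\sum_{j,k}c_{jk}^2\le CL,\qquad|c_{jk}|\le C\epsilon .
\]

Suppose first that $\beta\le\varrho^{-1/6}$. Interpolate between $\tilde\eta$ and a Gaussian array $\hat\eta$ with the same variance, through $\sqrt t\,\tilde\eta+\sqrt{1-t}\,\hat\eta$. Let $\phi$ be the Gibbs average $\langle c_{jk}\rangle$ on $S$, as a function of $x=\tilde\eta_k^j$. Taylor's formula gives
\[
|\E\, x\phi(x)-\E x^2\,\E\phi'(x)|\le C\,\E\sup_{|x|\le2}|\phi''(x)|\le Ct\beta^2\epsilon\,\E\langle c_{jk}^2\rangle .
\]
Here we used that $\phi''$ is $t\beta^2$ times a third cumulant of $c_{jk}$, and that changing $x$ changes the Gibbs weights by a bounded factor, because $\beta\epsilon\le1$. In the $t$-derivative of the mean pressure, the terms containing $\phi'$ cancel against the Gaussian terms. Summing over $j,k$, the two ends of the interpolation differ by at most $C\beta^2\epsilon$.

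The resulting Gaussian field and $G_0$ have covariances that differ by at most $L(C\sqrt\varrho+o(1))$. Gaussian interpolation bounds the difference of the mean pressures by $\beta(C\sqrt\varrho+o(1))$. The total error is at most $C\varrho^{1/6}+o(1)$; the error due to $\Delta_L\ne\Delta$ is uniform in $\beta$, since $\E\max|G_0|\le CL$.

For $\beta>\varrho^{-1/6}$, replacing $\beta$ by $\varrho^{-1/6}$ changes both pressures by at most $C\varrho^{1/6}$. Finally, $A(S)$ is a convex, $C/\sqrt L$-Lipschitz function of $\tilde\eta$. Talagrand's convex concentration inequality for $A(S)$, and Gaussian concentration for $\p(G;S)$, complete the proof. \qed

\section{The shape of the Parisi solution}\label{a:shape}

We prove Lemma~\ref{l:shape}. Let $\mathcal L=\partial_t+\frac12\partial_{xx}+yf\partial_x$. Differentiating the Parisi equation gives
\[
\mathcal Lf=0,\qquad\mathcal Lu=-yu^2,\qquad\mathcal Lu_x=-3yuu_x .
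\]
For a Lipschitz function $\theta(t)\ge0$, the function $V=\partial_x(u+\theta f^2)=u_x+2\theta fu$ therefore satisfies
\[
\mathcal LV=(2\theta-3y)\,uV+2fu\,\big[\theta'-2\theta(\theta-y)u\big].
\]
We have $V(t,0)=0$. Since $u=\beta(1-f^2)$ at time $t_*$, we also have $V(t_*,x)\le0$ for $x\ge0$ if $\theta(t_*)\le\beta$. Suppose that the bracket is nonnegative on $[t,t_*]$. Then the Feynman--Kac formula, for the diffusion stopped at $x=0$, gives $V(t,x)\le0$ for $x\ge0$.

(i) Take $\theta$ constant on $[t,t_*]$. The bracket is nonnegative because $y$ is nondecreasing. The case $\theta=0$ shows that $u(t,x)\le u(t,0)$.

(ii) Let $t_0=\inf\{t:y(t)\ge1\}$. Take $\theta=1$ on $[t_0,t_*]$, and
\[
\frac1{\theta(t)}=1+2\int_t^{t_0}u(t',0)\,dt'\qquad(t\le t_0).
\]
On $[0,t_0]$ we have $\theta'=2\theta^2u(t,0)$, so the bracket is again nonnegative. Since $u(t,0)=-2\Phi_t(t,0)$, and since $y\le1$ and $|f|\le1$ before $t_0$,
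\[
\int_0^{t_0}u(t,0)\,dt=2\big(\Phi(0,0)-\Phi(t_0,0)\big)\le2\sqrt{t_0}+t_0 .
\]
Thus $\theta(0)\ge\theta_0$, which proves the first claim.

On the half-line $x\ge0$ we have $f_t+\frac12f_{xx}=-yfu\le0$, and $f$ vanishes at the origin. Comparison with the heat equation gives
\begin{equation}\label{e:heat}
f(t,x)\ge\E f(t',x+\sqrt{t'-t}\,Z)\qquad(x\ge0,\ t\le t').
\end{equation}
The heat flow preserves the order of odd functions on $x\ge0$. Taking $t'=t_*$ and using $\beta>1$ gives the second claim. It also shows that $f(t,x)\to1$ as $x\to\infty$.

(iii) By (i), $u+yf^2\ge y$. This differential inequality gives $f(t,x)\ge\tanh(y(t)x)$ for $x\ge0$. Differentiating \eqref{e:heat} at the origin and integrating by parts,
\[
\chi\ge t^{-1/2}\,\E\big[Zf(t,\sqrt tZ)\big]\ge t^{-1/2}\,\E\big[Z\tanh(y(t)\sqrt tZ)\big].
\]
The choice $t=t_*$ gives the lower bound on $\chi$.

If $\chi\le C_1$, choose $t_1<t_*/3$ with $\E[Z\tanh Z]>C_1\sqrt{3t_1}$. The last display forces $y\le(3t_1)^{-1/2}$ on $[0,3t_1]$. Duhamel's formula for $f_t+\frac12f_{xx}=-yfu$ gives, for $t<3t_1$,
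\[
\|u(t)\|_\infty\le\frac1{\sqrt{3t_1-t}}+\frac1{\sqrt{3t_1}}\int_t^{3t_1}\frac{\|u(t')\|_\infty}{\sqrt{t'-t}}\,dt' .
\]
Gronwall's lemma for this kernel bounds $u$ on $[0,2t_1]$ in terms of $t_1$ alone. The same argument for $u_t+\frac12u_{xx}=-yfu_x-yu^2$ bounds $u_x$ on $[0,t_1]$. \qed

\section{The one-dimensional inequality}\label{a:gap}

We prove Lemma~\ref{l:gap}. Replacing $f(x)$ by $af(\sqrt\ell x)$, $y$ by $y\sqrt\ell/a$ and $\ell$ by $1$ preserves the hypotheses and the values of $P$ and $Q$. So we may assume that $\ell=1$ and $\E Xf(X)=1$. Then $P=\E f^2$. Put $E=\E f'^2=PQ$ and $t=yP$. Integration by parts gives
\[
\E X^2=1+y,\qquad\E f'=1-t .
\]
In particular $0\le t<1$. The functions $f'$, $f/x$ and $f'+yf^2/2$ are nonincreasing in $|x|$. We repeatedly use Chebyshev's inequality, by which two functions that are monotone in the same direction are positively correlated.

\emph{Step 1: comparison with a Gaussian variable.} Let $X'$ have density proportional to $\exp(-x^2/2+y'\int_0^xf)$ with $y'\ge0$, and let $v=\E X'^2$. We claim that, for concave $\phi$,
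\begin{equation}\label{e:cx}
\E\phi(X'^2)\ge\E\phi(vZ^2).
\end{equation}
Since $f/x$ is nonincreasing, the logarithm of the ratio of the densities of $X'^2$ and $vZ^2$ is concave. So the first density exceeds the second on an interval, and is below it outside. The two laws have the same mean, so either they coincide or the densities cross twice. In the second case, subtract from $\phi$ the affine function that agrees with it at the two crossings. This gives \eqref{e:cx}.

Apply \eqref{e:cx} to $X$, with the concave functions $\sqrt x$ and $\sqrt xf(\sqrt x)$. We get
\begin{equation}\label{e:cx2}
(\E|X|)^2\ge\frac2\pi(1+y),\qquad\E Zf(Z)\le(1+y)^{-1/2}.
\end{equation}
Chebyshev's inequality for $|f|$ and $f/x$, under the law biased by $|X|$, gives $\E|X|\,\E f^2\le\E Xf\;\E|f|$. Also $\E|X|\,\E|f|\le\E Xf=1$. Hence
\begin{equation}\label{e:P}
P\le(\E|X|)^{-2}\le\frac{\pi}{2(1+y)} .
\end{equation}
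This proves the first assertion of the lemma.

\emph{Step 2: Hermite expansion.} Let $w>0$ be the square root of the density of $X$ with respect to the standard Gaussian law. Norms and scalar products below are those of the Gaussian $L^2$ space. Put $h=fw$. Then $w'=yh/2$ and $h'=(f'+yf^2/2)\,w$, so
\[
\|w\|=1,\qquad\|h\|^2=P,\qquad\langle h',w\rangle=k:=1-t/2,\qquad\|h'\|^2=k^2+\nu^2,
\]
where $\nu^2=\Var(f'+yf^2/2)$ under the law of $X$. The function $f'$ is the sum of $f'+yf^2/2$ and $-yf^2/2$, which are both nonincreasing in $|x|$. Hence $\Var f'\ge\nu^2$, that is,
\begin{equation}\label{e:E}
E\ge(1-t)^2+\nu^2=\|h'\|^2-t+\tfrac34t^2 .
\end{equation}
Let $b_1,b_3,\dots$ be the coefficients of the odd function $h$ in the orthonormal Hermite basis; note that $b_1>0$. Since $P=\sum b_j^2$ and $\|h'\|^2=\sum jb_j^2$,
\begin{equation}\label{e:herm}
\|h'\|^2\ge P,\qquad\|h'\|^2\ge3P-2b_1^2,\qquad\|h'\|^2\ge5P-4b_1^2-2b_3^2 .
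\end{equation}

\emph{Step 3: the case $P\le1$.} We must show that $E\ge P-1/3$ and $E\ge2P-1$. The first bound follows from \eqref{e:E}, \eqref{e:herm} and $t-\frac34t^2\le\frac13$.

For the second, define $s\ge0$ by $s^2=1-\langle w,1\rangle^2$. Since $w$ is even, $2s^2\le\|w'\|^2=y^2P/4$, so $t^2\ge8Ps^2$. Decompose $h'$ and $1$ along $w$ and its orthogonal complement. This gives $b_1=\langle h',1\rangle\le k\sqrt{1-s^2}+\nu s$. By \eqref{e:herm},
\begin{equation}\label{e:3P}
3P\le3k^2+\nu^2-2k^2s^2+4k\nu s+2\nu^2s^2 .
\end{equation}
Suppose that $E<2P-1$. Since $1+(1-t)^2=2k^2+t^2/2$, \eqref{e:E} gives
\[
P>k^2+\frac{\nu^2}2+\frac{t^2}4\ge k^2+\frac{\nu^2}2+2Ps^2,\qquad\text{hence}\qquad P>\Big(k^2+\frac{\nu^2}2\Big)(1+2s^2).
\]
Combined with \eqref{e:3P}, this yields $\frac12(\nu-4ks)^2+\nu^2s^2<0$, which is impossible.

\emph{Step 4: the case $1\le P\le5/4$.} We must show that $E\ge P/(2-P)$. By the Cauchy--Schwarz inequality and \eqref{e:cx2},
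\begin{equation}\label{e:b1}
b_1^2=\langle xf,w\rangle^2\le\E Zf(Z)\;\E Xf(X)\le(1+y)^{-1/2}\le1-\frac y2+\frac38y^2 .
\end{equation}
Insert this in \eqref{e:E} and the second bound of \eqref{e:herm}. Using $y-\frac32y^2\le\frac16$, we get
\[
E\ge1+(P-1)\Big[3-y+\tfrac34y^2(P+1)\Big]\ge1+\tfrac{17}6(P-1).
\]
On the other hand, $P/(2-P)=1+2(P-1)/(2-P)\le1+\frac83(P-1)$.

\emph{Step 5: the case $5/4\le P\le\pi/2$.} By \eqref{e:P}, $y\le2/3$. We have $b_3=b_1(\Upsilon-3)/\sqrt6$, where $\Upsilon=\langle x^3,h\rangle/\langle x,h\rangle$. Since $|h|$ increases with $|x|$, we get $\Upsilon\ge\E|Z|^3/\E|Z|=2$.

For an upper bound, let $X'$ be as in Step 1 with $y'=y/2$. Its density with respect to the Gaussian law is proportional to $w$. Since $f/x$ is nonincreasing, and by \eqref{e:cx},
\[
\Upsilon\le\frac{\E X'^4}{\E X'^2}\le3\,\E X'^2=3+\frac{3y}2\,\E X'f(X')\le3+\frac{3y}2\le4 .
\]
Here $\E X'f(X')\le\E Xf(X)$ because $w$ and $xf$ are nondecreasing in $|x|$. Thus $b_3^2\le b_1^2/6$. By \eqref{e:E}, \eqref{e:b1} and the third bound of \eqref{e:herm},
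\[
E\ge5P-\frac{13}3+y\Big[\frac{13}6-P-y\Big(\frac{13}8-\frac34P^2\Big)\Big]\ge5P-\frac{13}3,
\]
because the bracket is at least $\frac{13}6-\frac\pi2-\frac7{12}>0$.

It remains to compare this line with $P\varphi(P)$, which equals $P/(2-P)$ on $[5/4,3/2]$ and $3P/(3-P)$ on $[3/2,\pi/2]$. Both expressions are convex and $\pi/2<8/5$, so it suffices to check $P=\frac54,\frac32,\frac85$. There the line takes the values $\frac{23}{12},\frac{19}6,\frac{11}3$, which exceed $\frac53,\,3,\,\frac{24}7$ respectively. \qed

\section{Changing the law of the fields by the cavity method}\label{a:cav}

We prove Lemma~\ref{l:cav}. Since $\mathcal C$ does not depend on $\beta$, it suffices to treat finite $\beta$. Suppose that the inequality fails by $3d>0$ along a sequence of sizes, sets $B$ and laws $\pi_0,\pi_1$ of $X,X'$.

Add to $\beta G_0$ the standard perturbation
\[
L^{3/8}\sum_{j\ge1}2^{-j}a_j\,g_j(\tau),\qquad a_j\in[1,2],
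\]
where the $g_j$ are independent Gaussian fields with covariances $(\tau\cdot\tau'/\bar N)^j$. This changes the mean pressure by $o(1)$. Draw the fields from $\pi_t=(1-t)\pi_0+t\pi_1$. By symmetry among the sites, the $t$-derivative of the mean pressure is
\begin{equation}\label{e:der}
\gamma\int\Psi_L\,d(\pi_1-\pi_0),\qquad\Psi_L(x)=\frac1\beta\,\E\log\big\langle\cosh\beta(x+h(\tau))\big\rangle .
\end{equation}
Here $\langle\cdot\rangle$ is the law of $\tau\in B$ in the system without the neuron $\sigma_N$. The cavity field $h(\tau)=\sqrt{\Delta/L}\sum_kg_{Nk}\tau_k$ is independent of that system, and its covariance is $\Delta/\gamma$ times the overlap $\tau\cdot\tau'/\bar N$. The function $\Psi_L$ is $1$-Lipschitz, so \eqref{e:der} is bounded.

Let the $a_j$ be independent and uniform. For some $t=t_L$, the average of \eqref{e:der} over $(a_j)$ is below the claimed bound by at least $2d$. Hence \eqref{e:der} is below that bound by at least $d$ on a set of sequences $(a_j)$ whose probability stays bounded away from zero.

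The logarithm of the partition function of the cavity system has variance $O(L)$. By \cite[Theorem 3.2]{Panchenko}, the errors in the Ghirlanda--Guerra identities for the overlaps of $\tau$ therefore tend to zero in mean over $(a_j)$. So we can choose $(a_j)$ in the above set, depending on $L$, in such a way that all these errors tend to zero. Along a subsequence the overlap array converges in law, and its limit satisfies the identities.

By the ultrametricity theorem, such an array is a limit of overlap arrays of Ruelle probability cascades \cite[Chapter 2]{Panchenko}. The quantity $\Psi_L(x)$ is a continuous functional of the law of the array \cite[Theorem 1.3 and Section 3.6]{Panchenko}. For a cascade whose overlap has quantile function $\bar p$, this functional equals, up to an additive constant, the solution $\Phi(0,x)$ for the path $\Delta\bar p/\gamma$. Since $\mathcal C$ is compact, $\Psi_L-\Psi_L(0)$ converges locally uniformly to some $\Psi\in\mathcal C$.

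All these functions are $1$-Lipschitz, and $\pi_0,\pi_1$ have bounded second moments. So \eqref{e:der} equals $\gamma\int\Psi\,d(\pi_1-\pi_0)+o(1)$. This contradicts the choice of $(a_j)$. \qed

\end{document}
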